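\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\za}{\mathtt{0}}
\newcommand{\zb}{\mathtt{1}}

\begin{document}

\title{Preimage sums and large deviations for conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Varandas' large deviation bounds for conformal measures of non-uniformly expanding maps. The measure of a deviation set is written as a weighted count of preimages. The upper bound then comes from the variational principle and the lower bound from supermultiplicativity. No Gibbs estimate or distortion control is needed, and the tail term and the integrability condition of the original statement disappear. When there is a critical set, the original proof relies on an injectivity property that does not follow from its hypotheses. We assume this property or weaker substitutes, and show that with no such assumption the stated upper bound is false. We also reprove the accompanying abstract theorem and correct its last assertion.
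\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space $M$ and let $\nu$ be a reference probability measure, possibly not invariant. Given a continuous observable $g$, large deviation theory asks at which exponential rate the $\nu$-measure of
\[
\Big\{x\in M:\ \frac1n\sum_{j=0}^{n-1}g(f^j(x))>c\Big\}
\]
decays. One expects the rate to be governed by the invariant measures that give $g$ a mean larger than $c$, each with a cost expressed through its entropy.

For uniformly hyperbolic systems this was established by Young \cite{Yo90} and Kifer \cite{Ki90}. Ara\'ujo and Pacifico \cite{AP06} obtained upper bounds for Lebesgue measure and non-uniformly expanding maps. Varandas \cite{Va12} then gave upper and lower bounds for the conformal measures of such maps. His proof derives a weak Gibbs property from bounded distortion, controls the growth of the Gibbs constants, approximates an invariant measure by finitely many ergodic ones, and estimates the measure of dynamical balls around glued orbits. Later treatments also go through Gibbs estimates. Bomfim and Varandas \cite{BV19} weaken specification to a gluing property. Pfister and Sullivan \cite{PS05,PS18} combine estimates that are uniform in the base point with entropy density of ergodic measures. Ferreira and Ramos \cite{FR25} treat local homeomorphisms; their upper bound has a tail term, and their lower bound for non-ergodic measures assumes bounded gaps between Gibbs times.

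Our aim is to prove the main result of \cite{Va12}, its Theorem 2.2, without this machinery. If $\nu$ has Jacobian $e^{\psi}$, then
\begin{equation}\label{eq:formula}
\nu(A)=\int\sum_{y\in A\cap f^{-n}(z)}e^{-S_n\psi(y)}\,d\nu(z),
\qquad S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j .
\end{equation}
For a local diffeomorphism the fibres $f^{-n}(z)$ are separated sets, and the upper bound is immediate. For the lower bound we replace the integrand by its infimum over $z$. This infimum is exactly supermultiplicative. So it is enough to estimate it at one well-chosen time, and the passage from ergodic to invariant measures is a matter of convexity.

The ingredients have a history. Preimage sums appear in the large deviation results of Comman and Rivera-Letelier \cite{CR11} for rational maps, and we claim no novelty for this way of getting an upper bound. Obtaining convexity from superadditivity is the method of Ruelle and Lanford \cite{La73}; see \cite{CJPS19} for shift spaces. Counting separated typical orbits goes back to \cite{Yo90}, and topological exactness is used in the lower bound for interval maps in \cite{CRT19}.

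Two assertions of \cite{Va12} are false as printed, so we describe exactly what is proved. For local diffeomorphisms we obtain all of \cite[Theorem 2.2]{Va12}, in a stronger form. When $f$ has a critical set, the proof in \cite{Va12} uses, through its Lemma 3.2, that $f^n$ is injective on dynamical balls at hyperbolic times. We call this property (D). The result of \cite{ABV00} quoted for it gives injectivity only on a neighbourhood that may be smaller than the dynamical ball. Under (D) we again obtain the whole theorem. Without (D) the printed upper bound can fail (Example \ref{ex:upper}), but we prove both bounds under weaker conditions that allow folds. One case remains undecided: the lower bound for non-ergodic measures, when $f$ neither satisfies (D) nor is topologically exact. The other false assertion is the last one in the abstract result \cite[Theorem 2.1]{Va12}; see Example \ref{ex:abstract}.

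Section \ref{s:statements} contains the statements and Section \ref{s:prelim} the classical tools. The abstract theorem is proved in Section \ref{s:abstract} and the main theorem in Section \ref{s:main}. The examples in Section \ref{s:examples} are not used in the proofs. Section \ref{s:question} records the open case.

\section{Statement of the results}\label{s:statements}

Throughout, $f$ is continuous and has finite topological entropy. These are also the assumptions of the abstract theorem in \cite{Va12}, which is invoked there to prove the main one. Put $d_n(x,y)=\max_{0\le j\le n}d(f^j(x),f^j(y))$ and $B(x,n,\vep)=\{y:d_n(x,y)\le\vep\}$. A set is \emph{$(n,\vep)$-separated} if $d_n(x,y)>\vep$ for any two distinct points of it. We fix $g\in C(M,\R)$ and $c\in\R$, and study
\[
U(c)=\limsup_{n\to\infty}\frac1n\log\nu(S_ng\ge cn),\qquad
L(c)=\liminf_{n\to\infty}\frac1n\log\nu(S_ng>cn).
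\]
The letter $\eta$ denotes an invariant probability measure and $h_\eta$ its entropy. We write $\|\cdot\|$ for the supremum norm of a function, and $\sup\emptyset=-\infty$.

\subsection{The abstract theorem}

Let $\nu(\Lambda)=1$. A continuous function $\psi$ belongs to $\cF(\Lambda)$ if there is $\delta_0>0$ with the following property. For $x\in\Lambda$ and $0<\vep<\delta_0$ there are constants $K_n(x,\vep)=e^{o(n)}$ such that
\[
K_n(x,\vep)^{-1}\le\nu(B(y,n,\vep))\,e^{S_n\psi(x)}\le K_n(x,\vep)
\]
whenever $B(y,n,\vep)\subset B(x,n,\delta_0)$. Let $\Delta_n=\{x\in\Lambda:K_n(x,\vep)<e^{\beta n}\}$ and $\delta(\vep,\beta)=\limsup_n\frac1n\log\nu(\Delta_n^c)$, with outer measure if necessary. Let $h_\nu(f,\eta)$ be the $\eta$-essential supremum of
\[
h_\nu(f,x)=\lim_{\vep\to0}\limsup_{n\to\infty}-\frac1n\log\nu(B(x,n,\vep)).
\]
The map has \emph{specification} if for each $\vep>0$ there is $N(\vep)$ such that, for all points $x_1,\dots,x_k$, lengths $n_i\ge1$ and gaps $p_i\ge N(\vep)$, some point $z$ satisfies
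\begin{equation}\label{eq:spec}
f^{\sum_{j<i}(n_j+p_j)}(z)\in B(x_i,n_i,\vep),\qquad 1\le i\le k.
\end{equation}

\begin{theorem}\label{t:abstract}
Let $\nu(\Lambda)=1$.
\begin{enumerate}
\item[(a)] If $\psi\in\cF(\Lambda)$, $0<\vep<\delta_0$ and $\beta>0$, then
\[
U(c)\le\max\Big\{\delta(\vep,\beta),\ \beta+\sup\Big\{h_\eta-\int\psi\,d\eta:\int g\,d\eta\ge c\Big\}\Big\}.
\]
\item[(b)] $L(c)\ge h_\eta-h_\nu(f,\eta)$ for every ergodic $\eta$ with $\int g\,d\eta>c$.
\item[(c)] Let $\psi\in\cF(\Lambda)$, $\eta(\Lambda)=1$ and $\int g\,d\eta>c$. Then $L(c)\ge h_\eta-\int\psi\,d\eta$ if $\eta$ is ergodic, and also if $\Lambda=M$ and $f$ has specification.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are as in \cite{Va12}. Part (c) is claimed there under specification for arbitrary $\Lambda$ and $\eta$, which Example \ref{ex:abstract} refutes.

\subsection{Bounds for non-uniformly expanding maps}

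\subsubsection{Setting}
Let $M$ be a compact Riemannian manifold and let $f$ be a $C^{1+\alpha}$ local diffeomorphism off a compact set $\cC$. Write $\dist_\delta(x,\cC)$ for $\dist(x,\cC)$ if this is less than $\delta$, and for $1$ otherwise. We assume the following.
\begin{itemize}
\item[(H)] There are $B,\theta>0$ such that, for $x\notin\cC$ and $r=\dist(x,\cC)$, the norms of $Df(x)$ and $Df(x)^{-1}$ are at most $Br^{-\theta}$, and $\log\|Df^{-1}\|$ and $\log|\det Df|$ change by at most $Br^{-\theta}d(x,y)$ between $x$ and any $y$ with $d(x,y)<r/2$.
\item[(P1)] The measure $\nu$ is positive on open sets, and there are $\lambda>0$ and $\phi\in C(M,\R)$ such that $\nu(f(A))=\int_A\lambda e^{-\phi}d\nu$ for each Borel set $A$ on which $f$ is injective. We put $P=\log\lambda$.
\item[(P2)] There is $\sigma>1$ such that $\limsup_n\frac1nS_n(\log\|Df^{-1}\|)\le-2\log\sigma$ holds $\nu$-almost everywhere. Moreover, each $\vep>0$ admits $\delta>0$ such that $\limsup_n\frac1nS_n(-\log\dist_\delta(\cdot,\cC))<\vep$ holds $\nu$-almost everywhere.
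\end{itemize}
The potential in \cite{Va12} is H\"older on $M\setminus\cC$, so it extends continuously to $M$.

An integer $n\ge1$ is a \emph{hyperbolic time} for $x$ if, for $1\le k\le n$,
\[
\prod_{j=n-k}^{n-1}\|Df(f^j(x))^{-1}\|\le\sigma^{-k}
\quad\text{and}\quad
\dist_\delta(f^{n-k}(x),\cC)>\sigma^{-bk}.
\]
The constants $\sigma>1$ and $b,\delta>0$ are fixed as in Lemma \ref{l:abv}. Let $n_1(x)$ be the first hyperbolic time, $\Gamma_n=\{n_1>n\}$, and let $H$ be the set of points with infinitely many hyperbolic times.

There are two further hypotheses in \cite{Va12}, which we need only for comparison. Condition (C) says that the components of the preimage of a set of small diameter $\vep$ have diameter $O(\vep^\gamma)$, for some $\gamma>0$. Condition (P3) says that $\phi$ has a unique equilibrium state $\mu$, that $\mu\ll\nu$ with density bounded away from zero, and that $n_1\in L^1(\mu)$. The property used in \cite[Lemma 3.2]{Va12} is:
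\begin{itemize}
\item[(D)] There is $\rho>0$ such that $f^n$ is injective on $B(x,n,\rho)$ whenever $n$ is a hyperbolic time for $x$.
\end{itemize}
It holds automatically if $f$ is locally injective, in particular if $\cC=\emptyset$: take $\rho$ so that $f$ is injective on closed balls of radius $\rho$.

\subsubsection{Non-uniform specification}
The pair $(f,\mu)$ has \emph{non-uniform specification} if, for small $\vep$, a point $z$ as in \eqref{eq:spec} exists whenever the $x_i$ lie in a set of full $\mu$-measure and $p_i\ge p(x_i,n_i,\vep)$. Here the integers $p(x,n,\vep)$ satisfy $\lim_{\vep\to0}\limsup_np(x,n,\vep)/n=0$.

\subsubsection{The bounds}

\begin{theorem}\label{t:main}
Assume {\rm(H), (P1), (P2)}. If $\cC\neq\emptyset$, assume also {\rm(D)}. Then
\begin{equation}\label{eq:upper}
U(c)\le\sup\Big\{-P+h_\eta+\int\phi\,d\eta:\ \int g\,d\eta\ge c\Big\}.
\end{equation}
Suppose further that $f$ has specification, or that $(f,\mu)$ has non-uniform specification for some $\mu$ with $\nu\ll\mu$, such as the measure in {\rm(P3)}. Then
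\begin{equation}\label{eq:lower}
L(c)\ge\sup\Big\{-P+h_\eta+\int\phi\,d\eta:\ \eta(H)=1,\ \int g\,d\eta>c\Big\}.
\end{equation}
\end{theorem}

The upper bound in \cite[Theorem 2.2]{Va12} is the weaker inequality
\begin{equation}\label{eq:printed}
U(c)\le\max\Big\{\text{right side of \eqref{eq:upper}},\ \limsup_{n\to\infty}\frac1n\log\mu(\Gamma_n)\Big\},
\end{equation}
and the lower bound there allows only measures with $n_1\in L^1(\eta)$. Applying Theorem \ref{t:main} to $g$ and $-g$ gives the two-sided estimates of \cite[Corollary 2.1]{Va12}.

We deduce Theorem \ref{t:main} from a statement that allows folds. Recall that $f$ is \emph{topologically exact} if every non-empty open set is mapped onto $M$ by some iterate. Consider the following bound on multiplicities.
\begin{itemize}
\item[(M)] For each $\beta>0$ there is $\vep>0$ such that, for all large $n$ and $\nu$-almost every $z$, the fibre $f^{-n}(z)$ is a union of at most $e^{\beta n}$ sets that are $(n,\vep)$-separated.
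\end{itemize}

\begin{theorem}\label{t:folds}
Assume {\rm(H), (P1), (P2)}.
\begin{enumerate}
\item[(a)] If {\rm(M)} holds, then so does \eqref{eq:upper}.
\item[(b)] If $f$ is topologically exact, then \eqref{eq:lower} holds.
\item[(c)] With no further assumption, \eqref{eq:lower} holds when the supremum is restricted to ergodic $\eta$ with $n_1\in L^1(\eta)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{s:prelim}

\subsection{Entropy and separated sets}

\begin{lemma}\label{l:mis}
Let $\psi\in C(M,\R)$ and $\vep>0$. Let $Q_n$ be the supremum of $\sum_{x\in E}e^{-S_n\psi(x)}$ over all $(n,\vep)$-separated sets $E\subset\{S_ng\ge cn\}$. Then
\[
\limsup_{n\to\infty}\frac1n\log Q_n\le\sup\Big\{h_\eta-\int\psi\,d\eta:\int g\,d\eta\ge c\Big\}.
\]
\end{lemma}

\begin{proof}
If $Q_n>0$, choose $E_n$ whose sum $W_n$ is at least $Q_n/2$, and put
\[
\eta_n=\frac1{nW_n}\sum_{x\in E_n}e^{-S_n\psi(x)}\sum_{j<n}\delta_{f^j(x)}.
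\]
Pass to a subsequence that realizes the upper limit and along which $\eta_n\to\eta$. Misiurewicz's proof of the variational principle \cite[proof of Theorem 9.10]{Wa82} shows that, for any $(n,\vep)$-separated sets $E_n$, such a limit $\eta$ is invariant and $\limsup\frac1n\log W_n\le h_\eta-\int\psi\,d\eta$ along the subsequence. Finally $\int g\,d\eta_n\ge c$ for each $n$.
\end{proof}

\begin{lemma}\label{l:count}
Let $\eta$ be ergodic, $\beta>0$, and $\vep$ sufficiently small. Let $G_n$ be Borel sets such that $\eta$-almost every point lies in $G_n$ for all large $n$ (respectively, for infinitely many $n$). Then for all large $n$ (respectively, for infinitely many $n$) the set $G_n$ contains an $(n,\vep)$-separated set with at least $e^{n(h_\eta-\beta)}$ points.
\end{lemma}

\begin{proof}
By the Brin--Katok formula \cite{BK83},
\[
\lim_{\vep\to0}\liminf_{n\to\infty}-\frac1n\log\eta(B(x,n,\vep))=h_\eta\qquad\eta\text{-almost everywhere}.
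\]
So for small $\vep$ there are $n_0$ and a set $G$ with $\eta(G)>0$ on which $\eta(B(x,n,\vep))\le e^{-n(h_\eta-\beta/2)}$ for all $n\ge n_0$. We have $\eta(G\cap G_n)\ge n^{-2}$ for all large $n$ in the first case, and for infinitely many $n$ in the second, by the Borel--Cantelli lemma. The dynamical balls around a maximal separated subset of $G\cap G_n$ cover $G\cap G_n$. That subset therefore has at least $n^{-2}e^{n(h_\eta-\beta/2)}$ points.
\end{proof}

We also use the ergodic decomposition $\eta=\int\eta_x\,d\eta(x)$, for which $h_\eta=\int h_{\eta_x}\,d\eta(x)$; see \cite[Theorem 8.4]{Wa82}.

\subsection{Hyperbolic times}

\begin{lemma}[{\cite[Lemmas 5.2 and 5.4]{ABV00}}]\label{l:abv}
Assume {\rm(H)} and {\rm(P2)}. The constants $\sigma,b,\delta$ can be chosen so that $\nu(H)=1$ and the following holds for some $\delta_1>0$. If $n$ is a hyperbolic time for $x$ and $d(z,f^n(x))<\delta_1$, then there is $y\in f^{-n}(z)$ with
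\[
d(f^j(y),f^j(x))\le\sigma^{-(n-j)/2}\,d(z,f^n(x)),\qquad 0\le j\le n.
\]
\end{lemma}

In particular, at a hyperbolic time and for $\vep<\delta_1$,
\begin{equation}\label{eq:onto}
f^n(B(x,n,\vep))\supset B(f^n(x),\vep).
\end{equation}

\subsection{The measure of a set as a preimage sum}

\begin{lemma}\label{l:formula}
Assume {\rm(P1)} and {\rm(P2)}, and let $\psi=P-\phi$. Then $f$ maps null sets to null sets, and \eqref{eq:formula} holds for every Borel set $A$ and every $n\ge1$.
\end{lemma}

\begin{proof}
By (P2), $\nu(\cC)=0$. A continuous map between compact metric spaces has a Borel section over its image, so $f(\cC)$ is the injective image of a Borel subset of $\cC$. Hence it is null. The set $M\setminus\cC$ is a countable union of Borel sets on which $f$ is injective, and the first claim follows. Thus almost every orbit avoids $\cC$, and almost every $z$ has no iterated preimage in $\cC$. Split $M\setminus\bigcup_{j<n}f^{-j}(\cC)$ into countably many Borel sets on which $f^n$ is injective. On each of them $f^n$ has Jacobian $e^{S_n\psi}$. Change variables on each piece and add.
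\end{proof}

\section{Proof of the abstract bounds}\label{s:abstract}

Here we prove Theorem \ref{t:abstract}. Once $\beta>0$ is given, ``small $\vep$'' will include the requirement that $g$ and $\psi$ vary by less than $\beta$ between points at distance at most $\vep$.

\subsection{Upper bound}
The balls $B(x,n,\vep)$ around a maximal $(n,\vep)$-separated subset of $\Delta_n\cap\{S_ng\ge cn\}$ cover that set, and each has measure at most $e^{\beta n-S_n\psi(x)}$. Hence $\nu(S_ng\ge cn)\le\nu(\Delta_n^c)+e^{\beta n}Q_n$. Lemma \ref{l:mis} gives (a).

\subsection{Lower bound for ergodic measures}
We may assume $h_\nu(f,\eta)<\infty$. Take $0<\beta<\int g\,d\eta-c$ and small $\vep$. For all large $n$, $\eta$-almost every $x$ satisfies
\[
S_ng(x)>(c+\beta)n\quad\text{and}\quad\nu(B(x,n,\vep))\ge e^{-n(h_\nu(f,\eta)+\beta)}.
\]
For large $n$, Lemma \ref{l:count} gives $e^{n(h_\eta-\beta)}$ such points that are $(n,2\vep)$-separated. Their balls are disjoint and lie in $\{S_ng>cn\}$. So $L(c)\ge h_\eta-h_\nu(f,\eta)-2\beta$, which proves (b). If $\psi\in\cF(\Lambda)$ and $\eta(\Lambda)=1$, then $h_\nu(f,\eta)=\int\psi\,d\eta$. This proves the ergodic case of (c).

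\subsection{Lower bound for invariant measures}
Let $\Lambda=M$ and assume specification. We use the block construction familiar from proofs of entropy density \cite{EKW94,PS05}. Fix a small $\beta>0$. By ergodic decomposition there are ergodic measures $\eta_1,\dots,\eta_k$, possibly repeated, such that the arithmetic means of $h_{\eta_i}$, $\int g\,d\eta_i$ and $\int\psi\,d\eta_i$ are within $\beta$ of the corresponding values for $\eta$. Take $\vep$ small, $N=N(\vep)$, and $m$ large compared with $N$. Lemma \ref{l:count} gives $(m,4\vep)$-separated sets $E_i$ with $\#E_i\ge e^{m(h_{\eta_i}-\beta)}$, on which $S_mg/m$ and $S_m\psi/m$ are within $\beta$ of the $\eta_i$-integrals.

By specification and compactness, each $\omega\in(E_1\times\dots\times E_k)^{\mathbb N}$ has a point $z_\omega$ that $\vep$-shadows the listed segments of length $m$ in order, with gaps $N$. For large $n$, uniformly in $\omega$, we have $B(z_\omega,n,\vep)\subset\{S_ng>cn\}$ and $S_n\psi(z_\omega)\le n(\int\psi\,d\eta+O(\beta))$.

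By Baire's theorem there is $n_0$ such that the set of $\omega$ with $K_n(z_\omega,\vep)\le e^{\beta n}$ for all $n\ge n_0$ is dense in some cylinder. Choose one such $\omega$ in each subcylinder of length $\lfloor n/(k(m+N))\rfloor$. For large $n$ this gives $e^{n(h_\eta-O(\beta))}$ disjoint balls $B(z_\omega,n,\vep)$, each of measure at least $e^{-n(\int\psi\,d\eta+O(\beta))}$. Letting $\beta\to0$ proves (c). \qed

\section{Proof of the bounds for non-uniformly expanding maps}\label{s:main}

Put $\psi=P-\phi$, so that $-P+h_\eta+\int\phi\,d\eta=h_\eta-\int\psi\,d\eta$. ``Small $\vep$'' has the same meaning as before, and also includes $\vep<\delta_1$.

\subsection{Upper bound}
Given $\beta>0$, take $\vep$ from (M). By \eqref{eq:formula}, $\nu(S_ng\ge cn)\le e^{\beta n}Q_n$ for large $n$. Apply Lemma \ref{l:mis} and let $\beta\to0$. This proves Theorem \ref{t:folds}(a). \qed

\subsection{Lower bound}
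We prove Theorem \ref{t:folds}(b). Define
\[
Z_n(s)=\inf_{z\in M}\ \sum_{y\in f^{-n}(z),\ S_ng(y)\ge s}e^{-S_n\psi(y)} .
\]
Then
\begin{equation}\label{eq:super}
\nu(S_ng\ge s)\ge Z_n(s),\qquad
Z_{n+m}(s+t)\ge Z_n(s)Z_m(t),\qquad
Z_1(-\|g\|)\ge e^{-\|\psi\|}.
\end{equation}
The first inequality follows from \eqref{eq:formula}. The second follows by taking preimages in two stages, and the third holds because an exact map is onto. Let $\cK\subset\R^2$ be the closure of the set of pairs $(a,r)$ such that $Z_m(am)\ge e^{rm}$ for some $m\ge1$. We call such an $m$ a \emph{witness} for $(a,r)$.

\smallskip
\emph{Step 1: if $(a,r)\in\cK$ and $a>c$, then $L(c)\ge r$.}
We may assume that $(a,r)$ has a witness $m$. Write $n=km+j$ with $0\le j<m$. By \eqref{eq:super},
\[
\nu\big(S_ng\ge akm-j\|g\|\big)\ge e^{rkm-j\|\psi\|},
\]
and $akm-j\|g\|>cn$ for large $n$.

\smallskip
\emph{Step 2: $\cK$ is convex.}
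If two pairs have witnesses $m$ and $m'$, then by \eqref{eq:super} $mm'$ is a witness for both and $2mm'$ is a witness for their midpoint.

\smallskip
\emph{Step 3: if $\eta(H)=1$, then $v(\eta):=(\int g\,d\eta,\ h_\eta-\int\psi\,d\eta)$ lies in $\cK$.}
Since $v(\eta)=\int v(\eta_x)\,d\eta(x)$ and $\cK$ is closed and convex, we may assume that $\eta$ is ergodic. Fix $\beta>0$ and small $\vep$. By exactness and compactness there is $N$ such that $f^N$ maps every ball of radius $\vep$ onto $M$.

Let $G_n$ be the set of points for which $n$ is a hyperbolic time and $S_ng/n$ and $S_n\psi/n$ are within $\beta$ of the $\eta$-integrals. Almost every point lies in infinitely many $G_n$. By Lemma \ref{l:count}, for infinitely many $n$ there are at least $e^{n(h_\eta-\beta)}$ disjoint balls $B(x,n,\vep)$ with $x\in G_n$. By \eqref{eq:onto}, $f^{n+N}$ maps each of them onto $M$. So each contains a point of $f^{-(n+N)}(z)$, whatever $z$ is. Therefore
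\[
Z_{n+N}\Big(n\Big(\int g\,d\eta-2\beta\Big)-N\|g\|\Big)\ge
\exp\Big(n\Big(h_\eta-\int\psi\,d\eta-3\beta\Big)-N\|\psi\|\Big).
\]
Letting $n\to\infty$ gives $v(\eta)-(2\beta,3\beta)\in\cK$. Now let $\beta\to0$.

\smallskip
Steps 1 and 3 give \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{t:main}}
By the two preceding subsections, it suffices to verify (M) and exactness. Take $\rho<\delta_1$ as in (D). Let $n$ be a hyperbolic time for $x$ and let $y\in B(x,n,\rho)$. By (D), $y$ is the preimage of $f^n(y)$ given by Lemma \ref{l:abv}, so $d(x,y)\le\sigma^{-n/2}\rho$. Hence
\begin{equation}\label{eq:shrink}
\text{for $x\in H$, the balls $B(x,n,\rho)$ shrink to $\{x\}$ as $n\to\infty$.}
\end{equation}

By Lemmas \ref{l:abv} and \ref{l:formula}, $f^{-n}(z)\subset H$ for almost every $z$. Two points of such a fibre with $d_n\le\rho$ stay $\rho$-close forever, so they coincide by \eqref{eq:shrink}. Thus the whole fibre is $(n,\rho)$-separated, and (M) holds.

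Now assume either form of specification, and let $X$ be the set of points to which it applies. Since $\nu(X\cap H)=1$, the set $X\cap H$ is dense. Any non-empty open set contains a closed ball $D$ with centre $x\in X$ and small radius $\vep<\rho$. Apply \eqref{eq:spec} to two segments, the first being the segment of length $1$ starting at $x$. This gives an integer $N$, depending only on $x$ and $\vep$, such that $f^N(D)$ meets $B(w,n,\vep)$ for all $w\in X$ and all $n$. By \eqref{eq:shrink}, the compact set $f^N(D)$ contains $X\cap H$. So it equals $M$, and $f$ is exact. \qed

\subsection{Ergodic measures without exactness}
It remains to prove Theorem \ref{t:folds}(c), which is not needed for Theorem \ref{t:main}. Let $\eta$ be ergodic with $n_1\in L^1(\eta)$. For $\eta$-almost every $x$ we have $n_1(f^k(x))=o(k)$. If $k$ is a hyperbolic time for $x$, so is $k+n_1(f^k(x))$. Hence the first hyperbolic time $m\ge n$ is $n+o(n)$. For $\beta>0$ and small $\vep$, formulas \eqref{eq:formula} and \eqref{eq:onto} give
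\[
\nu(B(x,n,\vep))\ge\nu(B(x,m,\vep))\ge e^{-S_m\psi(x)-\beta m}\inf_{w\in M}\nu(B(w,\vep)).
\]
The infimum is positive by (P1). So $h_\nu(f,\eta)\le\int\psi\,d\eta$, and Theorem \ref{t:abstract}(b) applies. \qed

\section{Some examples}\label{s:examples}

\subsection{Interval maps with folds}

\begin{example}
Let $f$ be a continuous interval map with finitely many strictly monotone laps. Fix $k$, colour the laps of $f^k$ alternately with two colours, and take $\vep$ smaller than every lap. Classify the points $y\in f^{-n}(z)$ by the colours of $f^{ik}(y)$, $0\le ik<n$. Two points of one class with $d_n\le\vep$ visit the same laps at these times, so they coincide. There are at most $2^{\lceil n/k\rceil}$ classes and $k$ is arbitrary, so (M) holds. Either specification hypothesis of Theorem \ref{t:main} makes $f$ topologically mixing, and a mixing piecewise monotone interval map is exact \cite[Chapter 2]{Ru17}. For these maps Theorem \ref{t:main} therefore holds without (D).
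\end{example}

\subsection{The abstract lower bound}

\begin{example}\label{ex:abstract}
Let $f$ be the shift on $\{-1,0,1\}^{\mathbb N}$, which has specification, and let $g(x)=x_0$. For $0<t<1/4$ consider the linearly independent probability vectors
\[
p=(t,1-2t,t),\qquad q=(\tfrac12,\tfrac14,\tfrac14),\qquad e=(0,0,1),
\]
and their Bernoulli measures $\nu_p,\nu_q,\nu_e$. Let $\nu=(\nu_p+\nu_q)/2$, and let $\Lambda$ be the set of sequences whose symbol frequencies are $p$, $q$ or $e$. Choose $\psi$, depending only on $x_0$, with integrals $h_{\nu_p}$, $h_{\nu_q}$ and $\log4$ against these three measures. By Gibbs' inequality, for $x\in\Lambda$ the cylinder $[x_0\dots x_{n-1}]$ has $\nu$-measure $e^{-S_n\psi(x)+o(n)}$. Fixing a bounded number of further symbols changes this by a bounded factor. So $\psi\in\cF(\Lambda)$.

Applied to $\eta=(1-s)\nu_p+s\nu_e$ with $s\downarrow c$, the last assertion of \cite[Theorem 2.1]{Va12} would give $L(c)\ge-c\log4$ for $0<c<1$. However, $\nu_q(S_ng>0)\le e^{-\kappa n}$ for some $\kappa>0$, because $\int g\,d\nu_q<0$. Also $\nu_p(S_ng>cn)\le2^nt^{cn}$. Choosing first $c<\kappa/\log4$ and then $t$ small, we get $L(c)<-c\log4$.
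\end{example}

\subsection{The upper bound in the presence of a critical set}

\begin{example}\label{ex:upper}
We construct a continuous map of $[0,1]$ that satisfies (H), (C) and (P1)--(P3), with $\phi=0$ and $\nu=\Leb$, and for which \eqref{eq:printed} fails. An orbit that is folded many times near $0$ will have to spend as long near $1$ afterwards. An invariant measure sees both parts of this excursion, whereas a deviation can end after the first.

\smallskip
\emph{The map.}
Let $T$ be the map with three full laps of slopes $3,-3,3$. Code the middle-third Cantor set $\Sigma$ by the letters $\za,\zb$. For a finite word $w$, let $[w]$ be its closed basic interval and $J_w$ the middle gap of $[w]$. Then $T(J_\emptyset)=(0,1)$, and otherwise $T(J_w)=J_{w'}$, where $w'$ is $w$ without its first letter. Let $k(w)$ be the largest $k\ge0$ such that $w=u\za^k\zb^m$ with $m\ge k$. Note that $k(w)-k(w')\in\{0,1\}$. Summing over the words with $k(w)\ge k$, for each $k$, gives
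\[
\sum_w9^{k(w)}s^{|w|+1}=\frac{s}{1-2s}\Big(1+\frac{8s^2}{(1-s)(1-9s^2)}\Big),\qquad 0<s<\tfrac13 .
\]
This equals $13/24$ at $s=1/5$ and $53/42$ at $s=1/4$. So it equals $1$ at $s=1/\lambda$ for some $\lambda\in(4,5)$.

Change coordinates by an increasing homeomorphism so that $|J_w|=9^{k(w)}\lambda^{-|w|-1}$. Then $\Sigma$ is null. Let $f=T$ on $\Sigma$. On each gap, let $f$ map onto the same interval as $T$, with slopes $\pm\lambda$, using nine full laps if $k(w)>k(w')$ and one lap otherwise. This map is continuous. Let $\cC$ consist of $\Sigma$ and the turning points. Conditions (H) and (P1) are immediate. Almost every point has at most $11$ preimages, so $|f(I)|\ge\lambda|I|/11$ for every interval $I$. This gives (C).

\smallskip
\emph{The equilibrium state.}
Put $R=|w|+1$ on $J_w$ and $F=f^R$. Up to finitely many points, $J_w$ splits into $9^{k(w)}$ open intervals of length $\lambda^{-R}$, each mapped affinely onto $(0,1)$ by $F$. We call them \emph{branches}. Under $\Leb$ the successive branches of an $F$-orbit are independent and identically distributed, and $R$ has an exponential tail. Let $\mu$ be the normalization of $\sum_{j\ge0}f^j_*(\Leb|_{R>j})$. It is an ergodic invariant measure whose density is bounded below and constant on each branch. So under $\mu$ the variables $R_i=R\circ F^i$ are independent with exponential tails, and they are identically distributed for $i\ge1$.

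Let $\eta$ be ergodic with $\eta(\Sigma)=0$. The map $f|_{J_\emptyset}$ conjugates the first return map of $J_\emptyset$ to $F$, so $\eta$ induces an $F$-invariant probability $\bar\eta$ with $\int R\,d\bar\eta<\infty$. The branches form a generating partition. Let $\chi$ be continuous, and suppose $S_R\chi\le G_I$ on each branch $I$. Abramov's formula and Jensen's inequality give
\begin{equation}\label{eq:abramov}
\Big(h_\eta+\int\chi\,d\eta-\log\lambda\Big)\int R\,d\bar\eta
\le\sum_I\bar\eta(I)\log\frac{e^{G_I}|I|}{\bar\eta(I)}\le\log\sum_Ie^{G_I}|I| .
\end{equation}
With $\chi=0$ and $G_I=0$ this gives $h_\eta\le\log\lambda$, with equality exactly when $\bar\eta=\Leb$. Measures on $\Sigma$ have entropy at most $\log2$. Hence $\mu$ is the unique equilibrium state of $\phi=0$.

\smallskip
\emph{Hyperbolic times.}
The gaps $J_{w\za}$ and $J_{w\zb}$ lie on either side of $J_w$, so $\dist(x,\{0,1\})\ge\lambda^{-R(x)-1}$. Cut an orbit into blocks of lengths $R_0,R_1,\dots$. Branches avoid $\cC$, so during the $i$th block the distance to $\cC$ is at least $\lambda^{-u_i}$, where $u_i=R_i+R_{i+1}+1$. In particular $\log\dist(\cdot,\cC)\in L^1(\mu)$, and (P2) holds for any $\sigma\in(1,2]$.

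Only the distance condition can prevent a time from being hyperbolic. Put $t=\log_\lambda(1/\delta)$ and $A=1+\log\lambda/(b\log\sigma)$. The $i$th block excludes at most $Au_i$ times, and none unless $u_i>t$. Since $u_i\le3\max(R_i,R_{i+1})$, up to a null set
\[
\Gamma_n\subset\Big\{6A\sum_{i=0}^nR_i\,1_{\{R_i>t/3\}}\ge n\Big\}.
\]
Fix $\delta$ so small that $6A\int_{R>t/3}R\,d\Leb<1$. Chernoff's bound gives $\mu(\Gamma_n)=O(e^{-\tau n})$ for some $\tau>0$. This completes (P3).

\smallskip
\emph{The observable.}
Fix $c\in(0,1)$ with $c\log3<\tau$. For $\ell\ge2$ choose a continuous $g$ with
\[
1_{[\za^{\ell+1}]}-1_{[\zb^{\ell-1}]}\le g\le1_{[\za^\ell]}-1_{[\zb^\ell]} .
\]
Let $I\subset J_w$ be a branch, and write $w=u\za^k\zb^m$ with $k=k(w)\le m$. On $I$ we have $S_Rg\le0$ if $|w|<\ell$. In every case $S_Rg$ is at most the number $z(u)$ of zeros in $u$, because the run $\zb^m$ cancels the contribution of $\za^k$. Since $\lambda>4$, the series
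\[
\sum_u3^{z(u)}\lambda^{-|u|}\sum_{0\le k\le m}9^k\lambda^{-k-m-1}
\]
converges. Apply \eqref{eq:abramov} to $\chi=g\log3$, with $G_I=0$ if $|w|<\ell$ and $G_I=z(u)\log3$ otherwise. The last sum in \eqref{eq:abramov} tends to $1$ as $\ell\to\infty$, so
\[
h_\eta+\log3\int g\,d\eta\le\log\lambda+o(1),
\]
uniformly in $\eta$. For measures on $\Sigma$ the left side is at most $\log4<\log\lambda$, since $g\le1_{[\za]}$. By ergodic decomposition the inequality holds for all $\eta$. Thus the right side of \eqref{eq:printed} is at most $-c\log3+o(1)$.

On the other hand, let $n$ be large and $k=\lceil cn\rceil+\ell$. Consider the points whose blocks starting before time $n-k$ all have length less than $\ell$, and whose next block starts in $J_{\za^k\zb^k}$. Along these orbits $g\ge0$ before time $n$, and $g=1$ at least $k-\ell$ times. So $S_ng\ge cn$. By independence, these points have Lebesgue measure at least $\Leb(R<\ell)^n\,9^k\lambda^{-2k-1}$. Therefore
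\[
U(c)\ge-c\log(\lambda^2/9)-o(1)\qquad\text{as }\ell\to\infty.
\]
Since $\lambda^2/9<25/9<3$, inequality \eqref{eq:printed} fails for large $\ell$.
\end{example}

\section{A remaining question}\label{s:question}

Theorems \ref{t:main} and \ref{t:folds} give the lower bound stated in \cite{Va12} for all ergodic measures, and for all measures when $f$ satisfies (D) or is exact. We have neither a proof nor a counterexample in the remaining case, and the argument of \cite{Va12} does not reach it either.

\smallskip
\noindent\textbf{Question.} \emph{Suppose that $f$ satisfies {\rm(H), (C), (P1)--(P3)} and one of the two specification properties, but is not exact and does not satisfy {\rm(D)}. Is $L(c)\ge-P+h_\eta+\int\phi\,d\eta$ for every non-ergodic $\eta$ with $\eta(H)=1$, $n_1\in L^1(\eta)$ and $\int g\,d\eta>c$?}

\end{document}
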